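\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conclusion}[theorem]{Conclusion}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{discussion}[theorem]{Discussion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rest}{{\restriction}}
\newcommand{\ind}[1]{\mathrel{{\downarrow}_{#1}}}
\newcommand{\nind}[1]{\mathrel{{\not\downarrow}_{#1}}}
\newcommand{\tv}{\subseteq_t}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\Top}{\operatorname{top}}
\newcommand{\EF}{\mathrm{EF}}
\newcommand{\EM}{\mathrm{EM}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\step}[1]{\medskip\noindent\underline{#1}:}

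\begin{document}

\title[Theories with EF$^+$-equivalent non-isomorphic models]
{Which countable theories have EF$^+$-equivalent non-isomorphic models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shelah asked which countable theories have non-isomorphic models that are
equivalent in arbitrarily long Ehrenfeucht--Fra\"\i ss\'e games with dimension
moves. He showed by forcing that theories which are not strongly stable
consistently have such models. We answer the question in ZFC. There are no such
models exactly when the theory is stable, has neither DOP nor OTOP for countable
tuples, and has no infinite forking chain of a certain kind. In that case every
model is prime over an independent tree of small models, and the game of length
$\omega_1\cdot\omega_1$ decides isomorphism. A stable theory with such a chain,
for instance one that is not strongly stable, has examples in every
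$\PC(T_1,T)$, for games of all lengths below the cardinality of the models.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\centerline{Annotated Content}
\medskip

\noindent\S0\quad Introduction

\noindent\S1\quad The game and a way to win it
\begin{quote}[We define $\EF^+$ and derive it from a family of level preserving
partial isomorphisms.]\end{quote}
\S2\quad Broad theories
\begin{quote}[We construct the examples without forcing, and for longer
games.]\end{quote}
\S3\quad Theories with an order
\begin{quote}[One construction covers instability, DOP and OTOP.]\end{quote}
\S4\quad Narrow theories
\begin{quote}[We develop a substitute for choosing a formula of least
rank.]\end{quote}
\S5\quad Prime models over pairs
\begin{quote}[We prove that they exist, without superstability.]\end{quote}
\S6\quad Decompositions and the dichotomy
\begin{quote}[A winning strategy yields isomorphic decompositions of the two
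models.]\end{quote}

\section{Introduction}

\subsection{Motivation}

A game is one way to measure how much information is needed to determine a
model. Two players build a partial isomorphism between two models. Player AIS
names elements, and player ISO has to extend the map to them. In Shelah's game
$\EF^+$, AIS may also name a dependence relation, and ISO must then match a
basis on one side with a basis on the other (Definition \ref{game}). The problem
of \cite{Sh897}, stated there as version (A)$_1$ of Question 1.2, is to
characterize the countable complete theories $T$ such that
\begin{enumerate}
\item[$\boxtimes$] for every ordinal $\gamma$ there are non-isomorphic models of
$T$, of the same cardinality, for which ISO wins the game $\EF^+$ of length
$\gamma$.
\end{enumerate}

The main theorem of that paper, \cite[Claim 3.1]{Sh897}, concerns a stable $T$
which is not strongly stable. Given $T_1\supseteq T$ and
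$\chi=\chi^{<\chi}\ge\aleph_1+|T_1|$, a forcing adds non-isomorphic members of
$\PC(T_1,T)$ of cardinality $\chi^+$ which are equivalent for all lengths
$\gamma<\chi$. Shelah asks whether the forcing can be removed
\cite[Discussion 3.3]{Sh897}, and he expects a tree decomposition when
$\boxtimes$ fails \cite[Thesis 1.1]{Sh897}. We settle these questions by means
of the following property.

\begin{definition}\label{broad}
A stable theory is \emph{broad} if there are a finite tuple $c$, sets
$A\subseteq C_0\subseteq C_1\subseteq\cdots$ and finite tuples $b_k\in C_{k+1}$
such that
\[ b_k\ind{A}C_k\quad\text{and}\quad c\nind{C_k}b_k\qquad\text{for all }k<\omega.\]
Otherwise it is \emph{narrow}.
\end{definition}

Superstable theories are narrow, and so is the theory of infinitely many nested
equivalence relations. A theory is broad if some $c$ forks over $A$ with every
member of an infinite $A$-independent set $\{b_k:k<\omega\}$: take
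$C_k=Ab_{<k}$. This covers the stable theories which are not strongly stable.
Indeed, make the rows of a witness mutually indiscernible of length $\omega+1$,
let $A$ consist of the first $\omega$ terms of all the rows, and let $b_k$ be
the last term of row $k$. A stable abelian group with a descending chain of
definable subgroups $G_k$, each of infinite index in the previous one, is also
broad. Here we take independent generic $b_k\in G_k$ and
$c\in\bigcap_k(b_0+\dots+b_k+G_{k+1})$.

\begin{theorem}\label{thmA}
Let $T$ be stable and broad, and let $T_1\supseteq T$. Let $\lambda>|T_1|$ be
regular, with $|\alpha|^{\aleph_0}<\lambda$ for all $\alpha<\lambda$. Then there
are $M_0,M_1\in\PC(T_1,T)$ of cardinality $\lambda$ which are
$\EF^+_\gamma$-equivalent for every $\gamma<\lambda$, and $M_0$ has no
elementary embedding into $M_1$.
\end{theorem}

This applies to $\lambda=\chi^+$ whenever $\chi=\chi^{\aleph_0}\ge|T_1|$. So
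$(T,*)$ is fat in the sense of \cite[Definition 0.1]{Sh897}, in ZFC. The next
theorem says that broadness and the order properties are the only reasons for
$\boxtimes$.

\begin{theorem}\label{thmB}
Let $T$ be countable and complete.

\noindent 1) Suppose $T$ is stable and narrow and has neither DOP nor
OTOP$_\omega$. Then every model of $T$ is prime and minimal over an independent
tree, of height at most $\omega_1$, of elementary submodels of cardinality at
most $2^{\aleph_0}$. Two models of $T$ which are
$\EF^+_{\omega_1\cdot\omega_1,\theta,\mu}$-equivalent, where
$2^{\aleph_0}<\theta\le\mu$, are isomorphic.

\noindent 2) Otherwise, for every $\gamma$ there are arbitrarily large regular
$\lambda$ such that $T$ has non-isomorphic $\EF^+_\gamma$-equivalent models of
cardinality $\lambda$.
\end{theorem}

\subsection{Related works}

For the ordinary game, Hyttinen and Tuuri \cite{HT} treated unstable theories,
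and Hyttinen and Shelah \cite{HS} treated unsuperstable ones. Shelah
\cite{Sh836,Sh907} and Havlin and Shelah \cite{HvSh} constructed in ZFC
non-isomorphic structures which are equivalent for all lengths below their
cardinality, with no prescribed theory. From them we take the idea of letting
groups generated by fragments of plays act by translation. The ultrapower in
Claim \ref{template} is used as in \cite[Claim 2.4]{Sh897}.

That instability, DOP and OTOP imply $\boxtimes$ is due to Shelah
\cite[\S4]{Sh897}. We give a proof in \S3 because we need a variant of OTOP. It
uses lexicographically ordered ladders, as in Baumgartner \cite{Ba}. Relatives
of narrowness are strong$^2$ stability \cite{Sh863} and flatness \cite{PS}. In
\cite{Sh897} it is announced that the forcing argument extends to the failure of
strong$^2$ or strong$_4$ stability.

The model for Theorem \ref{thmB}(1) is the superstable case,
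\cite[Ch.~XI--XIII]{Sh90}, and we follow its general plan; see also
\cite{Ha,SB} and the appendix of \cite{BHHL}. Laskowski and Ulrich \cite{LU}
obtain prime models over pairs from NOTOP alone, again for superstable theories.
For strictly stable theories, Hyttinen \cite{Hy} and Laskowski and Shelah
\cite{LS1} decompose models which are at least $\aleph_1$-saturated, and
\cite{LS2} isolates the role of descending chains of groups. Here we have to
deal with arbitrary models, without the ranks of superstability theory. Claim
\ref{descent} replaces those ranks.

\subsection{Notation and basic definitions}

Models are elementary submodels of a monster model, and $A\ind{C}B$ means
non-forking independence. We use the calculus of forking, orthogonality and
domination freely \cite{Sh90,Pi}. The class $\PC(T_1,T)$ consists of the reducts
of the models of $T_1$ to the vocabulary of $T$. A \emph{pair} is a set $P_1P_2$
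where $P_0\prec P_1,P_2$ and $P_1\ind{P_0}P_2$. In the rest of this subsection
$T$ is countable and stable.

\begin{definition}\label{dop}
1) $T$ has \emph{DOP} if for some pair with $P_0,P_1,P_2$ $\aleph_1$-saturated,
the $\aleph_1$-prime model over $P_1P_2$ contains an infinite indiscernible set
over $P_1P_2$. Equivalently \cite[X, \S2]{Sh90}, some non-algebraic type over
that model is orthogonal to $P_1$ and to $P_2$.

\noindent 2) $T$ has \emph{OTOP$_\omega$} if there is a type $p(x,\bar y,\bar z)$,
with $x$ finite and $\bar y,\bar z$ countable, such that for every $\chi$ some
model contains $\bar a_\alpha,\bar b_\alpha$ $(\alpha<\chi)$ and realizes
$p(x,\bar a_\alpha,\bar b_\beta)$ exactly when $\alpha<\beta$. In the usual OTOP
the tuples $\bar y,\bar z$ are finite.
\end{definition}

Write $A\tv B$ if $A\subseteq B$ and every formula over $A$ satisfied by a tuple
from $B$ is satisfied by a tuple from $A$. A type $p\in S(A)$ is
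\emph{$\ell$-isolated} if for each $\varphi(x,y)$ some formula of $p$ implies
$p\rest\varphi$. The terms \emph{$\ell$-atomic} and \emph{$\ell$-constructible}
are defined accordingly. For the next two facts see
\cite[IV and XII, \S2]{Sh90} and \cite{Ha}.

\begin{fact}\label{liso}
1) The $\ell$-isolated types over $A$ are dense, and they are comeagre if $A$ is
countable. There is an $\ell$-constructible model over $A$ of cardinality
$|A|+\aleph_0$. Being $\ell$-atomic is transitive.

\noindent 2) If $A\tv B$ and $C$ is $\ell$-atomic over $A$, then
$\tp(C/A)\vdash\tp(C/B)$ and $AC\tv BC$. If $C$ is $\ell$-atomic, atomic,
$\ell$-constructible or constructible over $A$, it is so over $B$.

\noindent 3) (Domination) If $P\subseteq A$ is a model and $B\ind{P}A$, then
$A\tv AB$. Hence $B\ind{P}AC$ whenever $C$ is $\ell$-atomic over $A$.
\end{fact}

Let $D$ be a family of finite sets which is closed under subsets. A
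\emph{system} on $D$ is an increasing family of models
$\langle N_s:s\in D\rangle$, its \emph{faces}, such that
\[ N_s\ind{\partial s}\bigcup\{N_t:t\in D,\ t\not\supseteq s\},
\qquad\text{where }\partial s=\bigcup_{t\subsetneq s}N_t .\]
We call $\partial s$ the \emph{boundary} of $N_s$, and put
$N_D=\bigcup_{s\in D}N_s$.

\begin{fact}\label{sys}
1) It suffices to check that, in one enumeration respecting inclusion, each face
is independent from the earlier ones over its boundary. In a system,
$N_{D_1}\ind{N_{D_1\cap D_2}}N_{D_2}$ for $D_1,D_2\subseteq D$ closed under
subsets.

\noindent 2) $N_{D\cap\cP(w)}\tv N_D$ for every set $w$.
\end{fact}

We shall use three consequences without comment. A model which is $\ell$-atomic
over the boundary of a missing face can be added as that face. If all the faces
outside a subsystem are $\ell$-atomic (or $\ell$-constructible) over their
boundaries, then $N_D$ is so over the subsystem. Finally, coherent isomorphisms
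between the faces of two systems have an elementary union, because finitely
satisfiable types are stationary.

\section{The game and a way to win it}

A \emph{dependence relation} on a set is the family of finite dependent sets of
a finitary matroid on it. The following is the game of
\cite[Definition 1.7]{Sh897} with $k=2$.

\begin{definition}\label{game}
Let $M_0,M_1$ have cardinality $\lambda$, and let $\aleph_0\le\theta\le\mu$. In
the game $\EF^+_{\gamma,\theta,\mu}$ there are $\gamma$ moves, in which a
partial isomorphism $f$ from $M_0$ to $M_1$ is built. It starts empty, grows by
fewer than $\mu$ points in each move, and is continuous at limits. In each move
AIS has two options.

\emph{Set move.} AIS picks subsets of $M_0$ and $M_1$ of cardinality $<\mu$, and
ISO extends $f$ so that its domain and range cover them.

\emph{Basis move.} For $\ell=0,1$, AIS picks a dependence relation $R_\ell$ on
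${}^{\theta>}M_\ell$ and a set $\mathcal A_\ell$ of at most $\lambda$ tuples.
Membership in $R_0$ and $R_1$ must depend only on types over the domain and the
range of $f$, respectively. ISO may answer by extending $f$ so that it matches a
dependent finite set on one side with an independent one on the other. Otherwise
ISO presents $R_\ell$-independent families
$\langle\bar a^\ell_\zeta:\zeta<\zeta^*\rangle$, with $\zeta^*\le\lambda$,
spanning $\mathcal A_\ell$. Then AIS picks $\zeta$, and ISO extends $f$ so that
$f(\bar a^0_\zeta)=\bar a^1_\zeta$.

ISO wins by always having a legal answer. The models are
\emph{$\EF^+_{\gamma,\theta,\mu}$-equivalent} if ISO has a winning strategy.
They are \emph{$\EF^+_\gamma$-equivalent} if this holds whenever
$\theta\le\mu\le\lambda$.
\end{definition}

Let $\lambda$ be regular and uncountable. A \emph{track of length $j$} is a
strictly increasing continuous $\rho:j+1\to\lambda$ with $j<\rho(0)$. Put
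$\Top\rho=\rho(j)$. For $\alpha<\Top\rho$ let $i_\rho(\alpha)$ be the least $i$
with $\alpha<\rho(i)$.

\begin{claim}\label{win}
Let $\gamma<\lambda$, and let $M_\ell$, of cardinality $\lambda$, be the
increasing union of sets $M_\ell^\alpha$ $(\alpha<\lambda)$. Suppose that each
track $\rho$ of length $\le\gamma$ is given a partial isomorphism $f_\rho$ such
that
\begin{enumerate}
\item[(a)] $f_\rho$ maps $M_0^\alpha$ onto $M_1^\alpha$ for every
$\alpha\le\Top\rho$;
\item[(b)] $f_\rho\subseteq f_{\rho'}$ when $\rho'$ extends $\rho$.
\end{enumerate}
Then $M_0,M_1$ are $\EF^+_\gamma$-equivalent.
\end{claim}

\begin{proof}
ISO keeps a track $\rho$ with $f\subseteq f_\rho$. It starts as
$\langle\gamma+1\rangle$, gains one term in each move, and gains its supremum at
limits. For $\delta>\Top\rho$ let $g_\delta=f_{\rho^\frown\langle\delta\rangle}$.
As $\lambda$ is regular, a set move is answered by a restriction of some
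$g_\delta$.

Consider a basis move. If some $g_\delta$ does not carry $R_0$ to $R_1$, ISO
uses it to show this. Otherwise let $X_\ell^\delta={}^{\theta>}M_\ell^\delta$ and
$Y_\ell^\delta=\bigcup\{X_\ell^\alpha:\Top\rho<\alpha<\delta\}$. Then $g_\delta$
is an isomorphism of matroids from $X_0^\delta$ onto $X_1^\delta$, and it maps
$Y_0^\delta$ onto $Y_1^\delta$. Choose a basis $B_\delta$ of $X_0^\delta$ over
$Y_0^\delta$. The sets $\bigcup_\delta B_\delta$ and
$\bigcup_\delta g_\delta(B_\delta)$ are matched bases. ISO presents at most
$\lambda$ of the matched pairs, enough to span $\mathcal A_0$ and
$\mathcal A_1$. If AIS picks a member of $B_\delta$, ISO appends $\delta$ to
$\rho$.
\end{proof}

\begin{remark}
In the variant $k=1$, which is the default in \cite{Sh897}, ISO matches classes
of tuples instead of bases. Read literally, it puts all dependent tuples of a
given length into one class, and then ISO loses even when $M_0=M_1$. This is why
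we use $k=2$. If ISO may choose finer classes, the strategy above wins that
variant too, since the maps $g_\delta\rest(X_0^\delta\setminus Y_0^\delta)$
combine into a bijection of all tuples.
\end{remark}

\section{Broad theories}

In this section $T$ is stable and broad, and $T_1\supseteq T$. For a linear
order $Q$, a \emph{ladder} is an increasing $\omega$-sequence in $Q$. Fix a
non-principal ultrafilter $\mathcal U$ on $\omega$.

\begin{claim}\label{template}
There are formulas $\varphi_k$ of $T$, an Ehrenfeucht--Mostowski blueprint of
cardinality $|T_1|$ for Skolemized models $\EM(Q)$ of $T_1$, and finite tuples
of terms $b^k,d^k,c^n$ with the following property. For a ladder $\eta$ let
$c_\eta=\langle c^n(\eta\rest n):n<\omega\rangle/\mathcal U$. Then for all
$t\in Q$ and $k<\omega$,
\[ \EM(Q)^\omega/\mathcal U\models\varphi_k\bigl(c_\eta,d^k(\eta\rest k),b^k(t)\bigr)
\iff t=\eta(k).\]
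\end{claim}

\begin{proof}
Take $c,A,C_k,b_k$ as in Definition \ref{broad}. Choose finite $d_k\in C_k$ and
a formula $\varphi_k(c,d_k,z)$ which holds of $b_k$ and forks over $A$. Let
$e_k=d_0b_0\dots d_{k-1}b_{k-1}d_k$, so that $b_k\ind{A}e_k$. Let
$B=\{b^k_t:k,t<\omega\}$ be independent over $A$, with $b^k_t$ realizing
$\stp(b_k/A)$.

By induction on $n$ choose, for each increasing $\bar t\in{}^n\omega$, a tuple
$d_{\bar t}$ such that
\[ e_{\bar t}=d_{\bar t\rest0}\,b^0_{t_0}\dots d_{\bar t\rest(n-1)}\,
b^{n-1}_{t_{n-1}}\,d_{\bar t}\]
realizes $\stp(e_n/A)$, with $d_{\bar t}$ independent from $B$ over $A$ and the
preceding terms. Inductively $e_{\bar t}$ is independent over $A$ from
$B\setminus\{b^k_{t_k}:k<n\}$, and this makes the next step possible. Choose
$c_{\bar t}$ with $c_{\bar t}e_{\bar t}\equiv_A ce_n$, independent from $B$ over
$Ae_{\bar t}$. For $k<n$ and $t\ne t_k$ we have
$b^k_t\ind{A}c_{\bar t}e_{\bar t}$. So
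$\varphi_k(c_{\bar t},d_{\bar t\rest k},b^k_t)$ holds exactly when $t=t_k$.

Place all this in a model of $T_1$, name the indexing functions and add Skolem
functions. Ramsey's theorem gives the blueprint, and \L o\'s's theorem gives the
equivalence.
\end{proof}

For a set $\cS$ of ladders, let $M(Q,\cS)$ be the reduct to the vocabulary of
$T$ of the Skolem hull of $\EM(Q)\cup\{c_\eta:\eta\in\cS\}$. A finite tuple from
it is given by terms in finitely many points and ladders. Its \emph{support}
consists of these points and the points on these ladders.

\begin{claim}\label{swap}
Let $e,e',h$ be finite tuples from $M(Q,\cS)$ with supports $s,s',r$. Suppose
that $e,e'$ are given by the same terms, and that an order isomorphism
$g:s\to s'$ carries the points and ladders of $e$ to those of $e'$. Suppose also
that $s\cap r=s'\cap r$ and that $g$ fixes this set pointwise. Then
$\varphi(e,h)\leftrightarrow\varphi(e',h)$ for every formula $\varphi$ of $T$.
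\end{claim}

\begin{proof}
We may assume that $Q$ is dense. For finite increasing $\bar s,\bar r$, the truth
value of $\varphi(\sigma(\bar s),\tau(\bar r))$ in $\EM(Q)$ depends only on
which $s_i$ equal which $r_j$. Indeed, two arrangements with the same equalities
are connected by exchanges of adjacent points $s_i\notin\bar r$ and
$r_j\notin\bar s$. If one exchange altered the truth value, then moving $s_i$
and $r_j$ in the gap left by the other points would give $\varphi$ the order
property. Now apply this in each coordinate of the ultrapower.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
\step{Step A} \emph{The models.}
Let $u$ range over the countable subsets of $\lambda$ which contain $0$. If
$u\subseteq\Top\rho$, the \emph{germ} of the track $\rho$ on $u$ is the function
\[ \rho^u:\alpha\mapsto\bigl(i_\rho(\alpha),\rho(i_\rho(\alpha))\bigr)\qquad(\alpha\in u).\]
A germ takes at most one value with a given first coordinate. Let $G_u$ be the
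free abelian group on the germs on $u$, and let $\varepsilon(w)$ be the sum of
the coefficients of $w\in G_u$. Restriction of germs gives homomorphisms
$w\mapsto w\rest u$, which preserve $\varepsilon$. For $\ell=0,1$ put
\[ Q_\ell=\{(u,w):w\in G_u,\ \varepsilon(w)=\ell\}.\]
Order $Q_\ell$ lexicographically, using a fixed linear order of the sets $u$
which extends inclusion and a fixed translation invariant order on each $G_u$.
Let $\cS_\ell$ consist of the ladders $\langle(u_n,w\rest u_n):n<\omega\rangle$,
where $u_n\subsetneq u_{n+1}$, $w\in G_{\bigcup_nu_n}$ and
$\varepsilon(w)=\ell$. We say that $w$ \emph{presents} the ladder.

Let $M_\ell=M(Q_\ell,\cS_\ell)$. It has cardinality
$\lambda^{\aleph_0}=\lambda$. Let $M_\ell^\alpha$ be generated by the points and
ladders whose sets $u$ are contained in $\alpha$. The translations
$(u,w)\mapsto(u,w+\rho^u)$ induce maps $f_\rho$ as in Claim \ref{win}, which
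proves the equivalence. Assume toward a contradiction that $\pi:M_0\to M_1$ is
an elementary embedding.

\step{Step B} \emph{Candidates for a ladder.}
By induction on $k$ we choose a countable set $v_k$, a stationary set
$S_k\subseteq\lambda$ and a countably infinite $X_k\subseteq S_k$. We put
$v_0=\{0\}$ and $v_{k+1}=v_k\cup X_k$.

For $\delta>\sup v_k$ of cofinality $\aleph_1$ let
$t_{k,\delta}=(v_k\cup\{\delta\},0)\in Q_0$. Write $\pi(b^k(t_{k,\delta}))$ by
terms in finitely many points and presented ladders, with support
$s_{k,\delta}$. Let $H_{k,\delta}$ be the finite set of germs appearing in these
points and presentations. Let $Z_{k,\delta}$ be the countable set of ordinals
occurring in the domains and values of these germs. Every point of
$s_{k,\delta}$ involves at least one germ, since $\varepsilon=1$, and its germs
are restrictions of members of $H_{k,\delta}$. Call the point \emph{moving} if
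an ordinal $\ge\delta$ occurs in one of its germs.
\begin{enumerate}
\item[$(*)_1$] There is a finite set $W_{k,\delta}$ of pairs $(i,\beta)$, with
$i<\delta\le\beta\in Z_{k,\delta}$, such that every moving point has a germ
taking a value in $W_{k,\delta}$.
\end{enumerate}
[Why? Suppose an ordinal $\ge\delta$ occurs in $\rho^u$. If $\rho(0)\ge\delta$,
the value at $0$ is a pair of this form. If not, all first coordinates are below
$\rho(0)<\delta$, and some second coordinate is $\ge\delta$. The domains
increase along a ladder, so one pair suffices for each germ of its
presentation.]

By Fodor's lemma and the assumption on $\lambda$, there is a stationary $S_k$ on
which the following hold. The terms, the set $Z_{k,\delta}\cap\delta$ and the
set $Y_k$ of first coordinates in $W_{k,\delta}$ are constant. For
$\delta<\delta'$ we have $Z_{k,\delta}\subseteq\delta'$. There is an order
isomorphism $Z_{k,\delta}\to Z_{k,\delta'}$ carrying the points and presented
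ladders at $\delta$ to those at $\delta'$, and the induced map
$s_{k,\delta}\to s_{k,\delta'}$ preserves the order of $Q_1$. Note that this map
fixes the points which are not moving, and sends moving points to moving points.

Choose $X_k\subseteq S_k$ above all $Z_{j,\delta}$ with $j<k$ and
$\delta\in X_j$. Choose it also above all ordinals occurring in fixed supports
of the countably many tuples
$\pi(d^k(t_{0,\delta_0},\dots,t_{k-1,\delta_{k-1}}))$, where $\delta_j\in X_j$.

\step{Step C} \emph{Links.}
For $k<k'$, call $\delta\in X_k$ and $\delta'\in X_{k'}$ \emph{linked} if some
ladder of $\cS_1$ contains both a moving point $(u,w)$ of $s_{k,\delta}$ and a
moving point $(u',w')$ of $s_{k',\delta'}$.
\begin{enumerate}
\item[$(*)_2$] Each $\delta'\in X_{k'}$ is linked with only finitely many
$\delta\in X_k$.
\end{enumerate}
[Why? Of two points on a ladder, one is a restriction of the other. An ordinal
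above $Z_{k,\delta}$ occurs in $w'$, so $w=w'\rest u$. By $(*)_1$, some germ in
$H_{k',\delta'}$ takes a value in $W_{k,\delta}$. These finitely many germs take
only finitely many values with first coordinate in $Y_k$, and the sets
$W_{k,\delta}$ are pairwise disjoint.]

\step{Step D} \emph{The contradiction.}
Divide $\omega$ into consecutive blocks of lengths $1,2,3,\dots$. Working
downwards in each block, use $(*)_2$ to choose $\delta_k\in X_k$ so that no two
in the same block are linked. Then
$\eta=\langle t_{k,\delta_k}:k<\omega\rangle$ belongs to $\cS_0$. The tuple
$\pi(c_\eta)$ is given by finitely many points and ladders. Each of them meets
the moving points of $s_{k,\delta_k}$ for at most one $k$ in each block. So for
some $k$, no moving point of $s_{k,\delta_k}$ is in the support of $\pi(c_\eta)$.
By the choice of $X_k$, none is in the support of $\pi(d^k(\eta\rest k))$ either.

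The same is true of $s_{k,\delta}$ for every large enough $\delta\in S_k$. By
Claim \ref{swap}, the formula $\varphi_k(c_\eta,d^k(\eta\rest k),z)$ has the same
truth value at $b^k(\eta(k))$ and at $b^k(t_{k,\delta})$. This contradicts Claim
\ref{template}.
\end{proof}

\section{Theories with an order}

\begin{definition}
An \emph{ordering template} for $T$, of infinite size $\kappa$, consists of the
following.
\begin{enumerate}
\item[(a)] A functor $F$ from linear orders and embeddings to models of $T$ and
elementary embeddings. It preserves directed unions, and $|F(I)|\le\kappa$ for
finite $I$.
\item[(b)] A tuple $\bar a\in F(1)$, with copies $\bar a_t\in F(I)$ for $t\in I$.
\item[(c)] A type $r(\bar x,\bar y,\bar z)$ in at most $\kappa$ variables such
that $F(I)$ realizes $r(\bar a_s,\bar a_t,\bar z)$ exactly when $s<t$.
\end{enumerate}
\end{definition}

\begin{claim}\label{ordtemp}
A countable $T$ has an ordering template if it is unstable, or is stable with
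OTOP$_\omega$ or DOP.
\end{claim}

\begin{proof}
For unstable $T$ use Ehrenfeucht--Mostowski models. For OTOP$_\omega$, expand the
given models by the ordered index set, functions giving the coordinates of
$\bar a_\alpha,\bar b_\alpha$, and functions giving realizations when
$\alpha<\beta$. The omission for $\alpha\ge\beta$ is the omission of one type in
finitely many variables. So Morley's omitting types theorem gives the required
blueprint.

For DOP, let $P_0,P_1,P_2$ be as in Definition \ref{dop}(1). Extend the
indiscernible set there to an indiscernible set $J$ over $P_1P_2$ of cardinality
$\aleph_2$. Let $P_3$ be a model containing $P_1P_2J$. Build a system on the
finite subsets of $I\times\{1,2\}$ as follows. The face at $\emptyset$ is $P_0$,
and the face at $\{(t,k)\}$ is a copy $P_k^t$ of $P_k$. For $s<t$, the face at
$\{(s,1),(t,2)\}$ is a copy of $P_3$. Every other face is $\ell$-constructible
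over its boundary. By induction on size, we make one choice for each isomorphism
type of finite subset and copy it. The union $F(I)$ is then a functor. Let
$\bar a_t$ list $P_1^tP_2^t$, and let $r(\bar a_s,\bar a_t,\bar z)$ say that
$\bar z$ is a copy of $J$ over $P_1^sP_2^t$.

Let $s\ge t$, and identify $P_1^s,P_2^t$ with $P_1,P_2$. Let $P_1^*$, $P_2^*$,
$P_0^*$ be the unions of the faces omitting $(t,2)$, omitting $(s,1)$, and
omitting both. Every type over a countable subset of $P_1P_2$ which is realized
in $P_1^*P_2^*$ is realized in $P_1P_2$. To see this, pass to a countable
elementary subconfiguration $A_k\prec P_k$, $A_k^*\prec P_k^*$. By saturation,
copy $A_k^*$ into $P_k$ over $A_k$ for $k=0,1,2$ in turn, extending the first
copy. Take the last copy independent, over $A_2$ and the first copy, from a
countable base in $P_0$ for the type of the second copy over $P_0$. The last two
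copies are then independent over the first, so their joint type is correct.

The type over $P_1P_2$ of a finite tuple from $J$ follows from a countable part
of it. Hence it has only one extension over $P_1^*P_2^*$, and any copy of $J$ is
indiscernible over $P_1^*P_2^*$. But $F(I)$ is $\ell$-constructible over
$P_1^*P_2^*$, so it embeds in the $\aleph_1$-prime model over this set. An
$\aleph_1$-prime model has no indiscernible set of cardinality $\aleph_2$ over
its base \cite[IV, \S4]{Sh90}. So $r(\bar a_s,\bar a_t,\bar z)$ is omitted.
\end{proof}

\begin{claim}\label{order}
Let $T$ have an ordering template of size $\kappa$. Let $\kappa<\sigma<\lambda$,
with $\sigma,\lambda$ regular and $|\xi|^{<\sigma}<\lambda$ for all
$\xi<\lambda$. Then $T$ has non-isomorphic models of cardinality $\lambda$ which
are $\EF^+_\gamma$-equivalent for all $\gamma<\sigma$.
\end{claim}

\begin{proof}
\step{Step A} \emph{The models.}
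We now use only tracks of length $<\sigma$, and the germ of $\rho$ at
$\alpha<\Top\rho$ is $\rho^\alpha=\rho\rest(i_\rho(\alpha)+1)$. Order the germs
at $\alpha$ lexicographically. Let $G_\alpha$ be the free abelian group on them,
ordered by the sign of the leading coefficient. As before we have $\varepsilon$,
and homomorphisms $w\mapsto w\rest\alpha$ from $G_\beta$ to $G_\alpha$ for
$\alpha\le\beta$.

Let $S=\{\delta<\lambda:\cf\delta=\sigma\}$. For $\delta\in S$ let
$e_\delta:\delta+1\to3$ take the value $2$ at $\delta$, and below $\delta$ be the
characteristic function of a cofinal set of order type $\sigma$. Put
\[ I_\ell=\{(\delta,w):\delta\in S,\ w\in G_\delta,\ \varepsilon(w)=\ell\},\]
and call $\delta$ the \emph{level} of $(\delta,w)$. Order $I_\ell$ by comparing
the sequences $\langle(e_\delta(\alpha),w\rest\alpha):\alpha\le\delta\rangle$
lexicographically.

Fix a countably incomplete good ultrafilter $\mathcal D$ on $\kappa$. For every
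non-empty $I$, the order $I^*=(I\times\mathbb Q)^\kappa/\mathcal D$ is dense and
$\kappa^+$-saturated \cite[\S6.1]{CK}, and it contains a canonical copy of $I$.
Let $M_\ell=F(I_\ell^*)$. Every tuple of length $\le\kappa$ from $M_\ell$ lies
in $F(s^*)$ for some \emph{support} $s\subseteq I_\ell$ of size $\le\kappa$. Its
\emph{shape} consists of the order type of $s$ and the position of the tuple in
$F(s^*)$. There are at most $2^\kappa$ shapes. By the saturation of $I_\ell^*$,
whether a tuple satisfies $\exists\bar z\bigwedge r$ depends only on its shape.
The translations $(\delta,w)\mapsto(\delta,w+\rho^\delta)$ preserve order and
levels, so Claim \ref{win} gives the equivalence.

\step{Step B} \emph{A homogeneous set.}
Suppose $\pi:M_0\to M_1$ is an isomorphism. For $\delta\in S$ let $s_\delta$ be
a support of $\pi(\bar a_{(\delta,0)})$. Let $Z_\delta$ consist of the levels of
its points and the values of their germs, so that $|Z_\delta|<\sigma$. By
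Fodor's lemma there are $\xi$ and a stationary $S'\subseteq S\setminus(\xi+1)$
such that the following hold for $\delta<\delta'$ in $S'$. The shapes agree,
$Z_\delta\cap\delta=Z_{\delta'}\cap\delta'\subseteq\xi$, and
$Z_\delta\subseteq\delta'$. An order isomorphism $Z_\delta\to Z_{\delta'}$
carries $s_\delta$ to $s_{\delta'}$, preserving the order of $I_1$. For
corresponding levels $\beta$, the functions $e_\beta\rest(\xi+1)$ agree.

The comparison of $(\beta,w)\in s_\delta$ with $(\beta',w')\in s_{\delta'}$ is
decided by the coordinates $\le\xi$. This is clear if $\beta$ or $\beta'$ is
below $\xi$. Otherwise $w\rest\xi$ and $w'\rest\xi$ are non-zero, since
$\varepsilon=1$. The germs of the first have their tops in $[\delta,\delta')$
and those of the second have tops $\ge\delta'$, so $w\rest\xi\ne w'\rest\xi$. It
follows that the order type of $s_\delta{}^\frown s_{\delta'}$ is the same for
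all $\delta<\delta'$ in $S'$. By clause (c) of the definition of a template,
$\langle e_\delta:\delta\in S'\rangle$ is lexicographically monotone.

\step{Step C} \emph{The contradiction.}
Call a sequence \emph{frequent} if it is an initial segment of $e_\delta$ for
stationarily many $\delta\in S'$. For each $\alpha$ there are fewer than
$\lambda$ sequences $e_\delta\rest\alpha$ with $\delta>\alpha$. So by Fodor's
lemma there are $\delta<\delta'$ in $S'$ such that all proper initial segments
of $e_\delta\rest\delta$ and of $e_{\delta'}\rest\delta'$ are frequent. These two
functions differ below $\delta$. Thus there are two incompatible frequent
sequences. Their extensions alternate along $S'$, contradicting monotonicity.
\end{proof}

\begin{conclusion}
Theorem \ref{thmB}(2) holds.
\end{conclusion}

\begin{proof}
Use Theorem \ref{thmA} if $T$ is stable and broad, and Claims \ref{ordtemp} and
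\ref{order} otherwise. For large enough $\chi$, the cardinal
$\lambda=(2^\chi)^+$ will do.
\end{proof}

\section{Narrow theories}

From now on $T$ is countable, stable and narrow. In particular a finite tuple
forks with only finitely many members of an independent set. Part 1) of the
following fact is then Hyttinen's theorem \cite{Hy}; see also
\cite[Ch.~1, \S4]{Pi}. The other parts hold in every stable theory.

\begin{fact}\label{wt}
Let $C$ be an $\aleph_1$-saturated model, and let $p$ be a stationary type of
weight one.

\noindent 1) Every finite tuple is domination equivalent over $C$ to a finite
independent set of tuples of weight one.

\noindent 2) Non-orthogonal types over $C$ have realizations which fork over
$C$. If $e$ has weight one over $C$ and $e\nind{C}b$, then $b$ dominates $e$
over $C$.

\noindent 3) If $q\not\perp p\not\perp r$ then $q\not\perp r$. If $p\not\perp A$
for a model $A$, then $p$ is non-orthogonal to each of its conjugates over $A$.

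\noindent 4) If $q$ is based on $E$, $E\ind{A}B$ and $q\perp A$, then
$q\perp AB$.
\end{fact}

\begin{definition}
1) For $p$ of weight one, a formula or type is \emph{$p$-large} if it has a
stationary extension which is non-orthogonal to $p$. If $p\not\perp A$ for a
model $A$, this notion is invariant over $A$, by Fact \ref{wt}(3).

\noindent 2) A set $B$ is \emph{reflected} in a model $P$ if $P$ realizes
$\tp(b/A)$ for all finite $b\in B$ and all countable $A\subseteq P$.

\noindent 3) Let $A\prec A'$ and let $c$ be finite. A finite tuple $b$ is
\emph{free for $(A,A',c)$} if $b\ind{A}A'c$ and $A'$ contains an infinite Morley
sequence of $\tp(b/A)$.
\end{definition}

\begin{remark}\label{refl}
Let $b$ be reflected in $P$, and let $A\prec P$ be countable with $b\ind{A}P$.
Choosing $b_i\in P$ to realize $\tp(b/Ab_{<i})$ gives a Morley sequence of length
$\omega_1$ in $P$. All but countably many of its members are independent over $A$
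from a given countable set. So if $E$ is countable and $b\ind{P}E$, then $P$
realizes $\tp(b/E)$.
\end{remark}

\begin{claim}\label{descent}
Let $A\prec A'$ and let $c$ be finite. Let $\Gamma$ be a set of consistent
formulas in the variables $x$ which is invariant over $A$. Let $Z$ be a set of
tuples containing a solution of every member of $\Gamma$ over $A'c$. Then every
$\varphi\in\Gamma$ over $A'c$ has a solution $d\in Z$ such that
\[ b\text{ is free for }(A,A',c)\ \text{ and }\ \tp(d/A'cb)\subseteq\Gamma
\quad\Longrightarrow\quad d\ind{A'c}b.\]
\end{claim}

\begin{proof}
Suppose not. We choose formulas $\varphi_k\in\Gamma$ over $A'c$, each implying
the previous one, with $\varphi_0=\varphi$. Given $\varphi_k$, take a solution
$d\in Z$ and a tuple $b$ for which the implication fails. Choose
$\psi(x,e_k,b)\in\tp(d/A'cb)$ which implies $\varphi_k$ and forks over $A'c$.
Here $e_k$ is a finite tuple from $A'c$, containing the parameters of
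$\varphi_k$ and all $e_j,b_j$ with $j<k$.

Some member $b_k\in A'$ of the Morley sequence of $\tp(b/A)$ is independent from
$e_k$ over $A$. Then $b_k\equiv_{Ae_k}b$. So
$\varphi_{k+1}=\psi(x,e_k,b_k)$ belongs to $\Gamma$, implies $\varphi_k$ and
forks over $Ae_k$. A realization of all the $\varphi_k$, with $C_k=Ae_k$, shows
that $T$ is broad.
\end{proof}

\begin{claim}\label{growth}
Let $N\prec M$, and let $p$ be of weight one with $p\not\perp\tp(M/N)$. Then
every $p$-large formula $\varphi$ over $N$ has a solution $d\in M$ such that
$\tp(d/N)$ is $p$-large. In particular $d\notin N$.
\end{claim}

\begin{proof}
Let $r\ni\varphi$ be non-orthogonal to $p$, and let $C\succ N$ be an
$\aleph_1$-saturated model on which $p$ and $r$ are based. Moving $M$ over $N$,
we may assume $M\ind{N}C$. Choose $e\models p|C$ and $a\models r|C$ with
$e\nind{C}M$ and $e\nind{C}a$.

The type $\tp(aC/M)$ is finitely satisfiable in $N\cup\varphi(M)$. Indeed, if
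$\psi(a,c,m)$ holds, then $\exists x(\varphi(x)\wedge\psi(x,c',m))$ holds for
some $c'\in N$, and has a witness in $M$. So $a\ind{C\varphi(M)}M$. If
$e\ind{C}\varphi(M)$, then $e$ forks with both $a$ and $M$ over $C\varphi(M)$,
contrary to weight one. Hence there are $d_0,\dots,d_k\in\varphi(M)$ with
$e\ind{C}d_{<k}$ and $e\nind{Cd_{<k}}d_k$. Take $d=d_k$.
\end{proof}

\begin{claim}\label{finbase}
Let $U\subseteq Y$. Suppose that for every finite $n\in Y$, each type of weight
one which is non-orthogonal to $Un$ is non-orthogonal to $U$. Then for every
finite $c$ there is a finite $n\in Y$ with $c\ind{Un}Y$.
\end{claim}

\begin{proof}
Otherwise there are finite $n_k\in Y$ with $c\nind{Un_{<k}}n_k$. We choose
increasing $\aleph_1$-saturated models $C_k\supseteq Un_{<k}$ with
$C_k\ind{Un_{<k}}Yc$. Thus $c\nind{C_k}n_k$.

The weight one factors of $\tp(n_k/C_k)$ are non-orthogonal to $Un_{<k}$, hence
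to $U$. By Fact \ref{wt}(2), each is dominated by a type which does not fork
over $U$. Taking the product, we get a finite $b_k$ which dominates $n_k$ over
$C_k$, with $b_k\ind{U}C_k$. So $c\nind{C_k}b_k$. We may take
$b_k\ind{C_kn_k}Yc$, and then we can choose $C_{k+1}\supseteq C_kn_kb_k$. This
shows that $T$ is broad.
\end{proof}

\section{Prime models over pairs}

From now on we also assume that $T$ has neither DOP nor OTOP$_\omega$.

\begin{claim}\label{ndop}
Let $N$ be $\ell$-atomic over a pair $P_1P_2$. A type $p$ of weight one which is
non-orthogonal to $N$ is non-orthogonal to $P_1$ or to $P_2$.
\end{claim}

\begin{proof}
Let $p$ be based on $E\supseteq NP_1P_2$. Choose $\aleph_1$-saturated models
$P_0^*\succ P_0$ and $P_k^*\supseteq P_0^*P_k$ with
\[ P_0^*\ind{P_0}E,\qquad P_1^*\ind{P_0^*P_1}E,\qquad P_2^*\ind{P_0^*P_2}EP_1^*.\]
The six models form a system, so $P_1^*P_2^*$ is a pair and
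$P_1P_2\tv P_1^*P_2^*$. The type $p$ is non-orthogonal to a countable subset of
$N$. This subset is $\ell$-atomic over $P_1^*P_2^*$, so it lies in an
$\aleph_1$-prime model over $P_1^*P_2^*$. By Fact \ref{wt}(1), $p$ is
non-orthogonal to a type of weight one over that model. As DOP fails, Fact
\ref{wt}(3) gives $p\not\perp P_k^*$ for $k=1$ or $k=2$. Since
$P_k^*\ind{P_k}E$, we get $p\not\perp P_k$.
\end{proof}

\begin{claim}\label{count}
Over a countable pair there is a constructible model.
\end{claim}

\begin{proof}
Call a system \emph{generated} if its faces are countable and each face $N_s$
with $|s|\ge2$ is $\ell$-atomic over its boundary. Given the pair $P_1P_2$, fix
a generated system $\bar N$ on the finite subsets of $\omega$ with
$N_\emptyset=P_0$, $N_{\{0\}}=P_1$ and $N_{\{1\}}=P_2$, in which $N_{\{i+2\}}$
is a copy of $N_{\{i\}}$ over $P_0$. We show that its union realizes every
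$\ell$-isolated type over $P_1P_2$. These types then form a countable comeagre
set, so the isolated types are dense, and this suffices.

Let $D$ be finite and closed under subsets. Call a type over a subset of $N_D$
\emph{attainable over $D$} if it is realized in $N'_w$ for some finite
$w\subseteq\omega$ and some generated system $\bar N'$ on $\cP(w)\supseteq D$
which agrees with $\bar N$ on $D$ and on singletons.
\begin{enumerate}
\item[$\circledast$] Let $D_0\subseteq D$, and let $p\in S(N_{D_0})$ be
attainable over $D$. Let $v\notin D$ have all its proper subsets in $D$. Suppose
there are distinct $i,j\in v$ such that no member of $D_0$ contains both. Then
$p$ is attainable over $D\cup\{v\}$.
\end{enumerate}
[Why? Let $\bar N'$ on $\cP(w)$ be a witness, and let $\chi$ be any cardinal.
Replace $i$ by points $i_\alpha$ and $j$ by points $j_\beta$, for
$\alpha,\beta<\chi$. Consider the subsets $s$ of the new index set which project
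injectively to $w$, and write $\bar s$ for the projection. If $s$ contains no
$i_\alpha,j_\beta$ with $\alpha\ge\beta$, put a copy of $N'_{\bar s}$ at $s$. If
it contains such points and $\bar s\in D\cup\{v\}$, put a copy of $N_{\bar s}$
at $s$. Since $\bar N'$ and $\bar N$ agree on $D$, the copies can be made
coherently and form a generated system. Extend it to a generated system on all
the finite subsets, with union $M$.

Let $\bar a_\alpha$ list the copies, with $i_\alpha$ for $i$, of the faces in
$D_0$ which omit $j$. Let $\bar b_\beta$ list the copies, with $j_\beta$ for
$j$, of those which omit $i$. Together they list a copy of $N_{D_0}$. The
corresponding copy $p(x,\bar a_\alpha,\bar b_\beta)$ of $p$ is realized in $M$
when $\alpha<\beta$. As OTOP$_\omega$ fails, for some $\chi$ it is also realized
for some $\alpha\ge\beta$. The realization lies in a finite subsystem containing
the copy of $\bar N\rest(D\cup\{v\})$ at $i_\alpha,j_\beta$. Rename the extra
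indices by unused natural numbers of the right parity. After an automorphism,
this subsystem is the required witness.]

Let $p_0\in S(P_1P_2)$ be $\ell$-isolated. Put $w_0=\{0\}$ and $w_1=\{0,1\}$. We
choose increasing finite sets $w_k$ and increasing types $p_k\in S(N_{D_k})$,
where
\[ D_k=\cP(w_k)\cup\{\{i\}:i\in w_{k+1}\},\]
such that $p_k$ is attainable over $D_k$. This holds for $k=0$. Each member of
$\cP(w_{k+1})\setminus D_k$ has a point outside $w_k$, so $\circledast$ lets us
add these sets one at a time. Thus $p_k$ is attainable over $\cP(w_{k+1})$. Let
$c$ realize it in a witnessing system on $\cP(w_{k+2})$, and let
$p_{k+1}=\tp(c/N_{D_{k+1}})$. This type is $\ell$-isolated and attainable over
$D_{k+1}$.

If $c\in N_{w_{k+1}}$ we are done. If not, by domination $c$ forks over
$N_{w_{k+1}}$ with a finite tuple $b_k$ from the models $N_{\{i\}}$,
$i\in w_{k+2}\setminus w_{k+1}$. Also $b_k\ind{P_0}N_{w_{k+1}}$. If this happened
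for every $k$, a realization of $\bigcup_kp_k$ would show that $T$ is broad.
\end{proof}

The next claim corresponds to the three model lemma for superstable theories.

\begin{claim}\label{three}
Let $P\prec N\prec M$, where $N$ is reflected in $P$ and
$\tp(M/N)\not\perp P$. Then there are countable models $A'\prec P$ and
$D\prec M$ with $A'\subsetneq D$ and $D\ind{A'}N$.
\end{claim}

\begin{proof}
By Fact \ref{wt}(1) there is $p$ of weight one which is non-orthogonal to $P$
and to $\tp(m/N)$ for some finite $m\in M$. Choose countable
$A\prec N_*\prec M_*$, inside $P,N,M$ respectively, with
\[ m\in M_*,\qquad p\not\perp A,\qquad N_*\ind{A}P,\qquad M_*\ind{N_*}N.\]
By Remark \ref{refl} there is a countable $A'$, with $A\prec A'\prec P$, such
that every finite tuple from $N_*$ is free for $(A,A',\emptyset)$. By Claim
\ref{count} there are $N'\prec N$ constructible over $A'N_*$, and $M'\prec M$
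constructible over $N'M_*$. By domination $M'\ind{N'}N$. Also
$p\not\perp\tp(M'/N')$.

Apply Claim \ref{descent} to the $p$-large formulas in the variables of $m$,
with $Z$ the set of tuples $d\in M'$ such that $\tp(d/N')$ is $p$-large. Claim
\ref{growth} verifies the hypothesis. We get $d\in M'$, not in $N'$, with
$d\ind{A'}N_*$.

Now let $c\in M'$ be finite with $c\ind{A'}N_*$. The finite tuples from $N_*$
are free for $(A,A',c)$. Apply Claim \ref{descent} to all consistent formulas,
with $Z=M'$. It shows that every consistent formula over $A'c$ has a solution
$d'\in M'$ with $cd'\ind{A'}N_*$. Starting from $d$, in $\omega$ steps we get a
model $D$ with $A'd\subseteq D\prec M'$ and $D\ind{A'}N_*$. By domination
$D\ind{A'}N'$, and therefore $D\ind{A'}N$.
\end{proof}

To reach uncountable pairs we need systems of higher dimension. A system on the
proper subsets of a finite set $w\supseteq\{0,1\}$ is \emph{special} if each
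face whose index contains $\{0,1\}$ is $\ell$-atomic over its boundary. For
$w=\{0,1\}$ this is just a pair.

\begin{claim}\label{isol}
Every $\ell$-isolated type over the union of a special system is isolated.
\end{claim}

\begin{proof}
We use induction on the size of the index set.

\step{Step A} \emph{Pairs.}
By Fact \ref{liso}(2) we may pass to a countable elementary subpair $P_1P_2$ over
which the type is $\ell$-isolated. Let $M$ be a model which realizes the type and
is $\ell$-atomic over $P_1P_2$. Let $N\prec M$ be constructible over $P_1P_2$.
It suffices to show that $N=M$. If not, by Claim \ref{ndop} and Fact \ref{wt} we
may assume that $\tp(M/N)\not\perp P_1$.

Let $P\succ P_1$ be $\aleph_1$-saturated with $P\ind{P_1}M$. Let $N^+$ be an
$\ell$-atomic model over $PN$, and $M^+$ an $\ell$-atomic model over $N^+M$.
Since $P_1P_2\tv PP_2$ and $PN\tv PM$, the model $M^+$ is $\ell$-atomic over
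$PP_2$, and $M\ind{N}N^+$. Every set is reflected in $P$, so Claim \ref{three}
applies to $P\prec N^+\prec M^+$. It gives $d\in M^+\setminus P$ with
$d\ind{P}P_2$. By domination $d\ind{P}d$, which is absurd.

\step{Step B} \emph{Reduction to a strong type.}
Let $\bar M$ be a special system on the proper subsets of $wa=w\cup\{a\}$, where
$\{0,1\}\subseteq w$ and $a\notin w$. Put $K=M_w$ and
$U=\bigcup_{s\subsetneq w}M_{sa}$, so that the union of the system is $Y=UK$.
Let $p=\tp(c/Y)$ be $\ell$-isolated.

The set $Y$ is $\ell$-atomic over the pair
$M_{wa\setminus\{0\}}M_{wa\setminus\{1\}}\subseteq U$. By Claims \ref{ndop} and
\ref{finbase}, there is a finite $b\in K$ with $c\ind{Ub}K$. Let
$B=\partial w\cup b$. As $U\ind{B}K$, we get $cU\ind{B}K$.
\begin{enumerate}
\item[$\circledast$] If $\stp(\tilde cU/B)=\stp(cU/B)$, then $\tilde c$ realizes
$p$.
\end{enumerate}
[Why? By stationarity it suffices to prove $\tilde cU\ind{B}K$. Move
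$\tilde cU$ to $cU$ by an automorphism over $B$, and let $K'$ be the image of
$K$. Then $K'\ind{B}U$, and we need $K'\ind{B}cU$. We may assume
$K'\ind{BcU}K$. Then $K'cU\ind{B}K$, so $K'\ind{B}Y$ and in particular
$K'\ind{K}Y$. As $K$ is a model, domination gives $K'\ind{K}Yc$. Hence
$K'\ind{B}Yc$.]

\step{Step C} \emph{Fixing the strong type by a copy.}
Let $M_{wa}\ni c$ be a model which is $\ell$-atomic over $Y$. Take a copy
$\langle M_{sa'}:s\subseteq w\rangle$ of $\langle M_{sa}:s\subseteq w\rangle$
over $K$, independent from $M_{wa}$ over $K$. Let $c'U'$ be the copy of $cU$.
Discard the face $M_{wa}$, and add faces $M_{saa'}$ for $s\subsetneq w$, each
$\ell$-atomic over its boundary. Let $Y^*$ be the union of the resulting system.
By Fact \ref{sys}(2) we have $Y\tv Y^*$. So $p\vdash\tp(c/Y^*)$, and the latter
type is $\ell$-isolated.

The models $M_{saa'}$, for $s\subsetneq w$, form a special system on the proper
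subsets of $w$. Let $U^*$ be its union. The two remaining faces, $M_w$ and
$M_{wa'}$, are $\ell$-atomic over their boundaries. So $Y^*c$ is $\ell$-atomic
over $U^*$, and by the induction hypothesis it is atomic over $U^*$. In
particular some formula $\chi$ isolates $\tp(c/U^*bc')$.

Now $cU$ and $c'U'$ have the same strong type over $B$, and $UU'\subseteq U^*$.
So every solution $\tilde c$ of $\chi$ satisfies
$\stp(\tilde cU/B)=\stp(c'U'/B)=\stp(cU/B)$. By $\circledast$ we have
$\chi\vdash p$. Also $p\vdash\chi$, so by compactness $p$ is isolated.
\end{proof}

\begin{conclusion}\label{pmop}
Over every pair there is a constructible model.
\end{conclusion}

\begin{proof}
This is the induction of \cite[XII]{Sh90}. Consider the special systems $\bar M$
in which each face whose index contains $\{0,1\}$ is constructible over its
boundary. We show, by induction on the cardinality of the union $U$, that there
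is a constructible model over $U$. For countable $U$ the isolated types are
dense, by Claim \ref{isol}.

Otherwise take a continuous chain of elementary submodels $X_\alpha$ of a large
$H(\chi)$. They should have cardinality $<|U|$, cover $U$, and have the system
and the constructions of its faces as elements. A superscript $\alpha$ denotes
intersection with $X_\alpha$. By elementarity $\bar M^\alpha$ is a system of the
same kind and $U^\alpha\tv U$. Also $U^\alpha\ind{Y^\alpha}Y$ for every union $Y$
of faces. Hence, by Fact \ref{sys}(1), we get a system by putting $M_s^\alpha$ at
$s$ and $M_s^{\alpha+1}$ at $sa$, where $a$ is a new point.

We build a continuous chain of models $N^\alpha$, constructible over $U^\alpha$.
Given $N^\alpha$, add it to the last system as the face at $w$. For
$s\supseteq\{0,1\}$, the set $M_s^\alpha$ is closed in the construction of
$M_s^{\alpha+1}$, so $M_s^{\alpha+1}$ is constructible over its new boundary. The
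induction hypothesis gives $N^{\alpha+1}$, constructible over
$N^\alpha U^{\alpha+1}$. By Fact \ref{liso}(2),
$N^\alpha U^{\alpha+1}\tv N^\alpha U$. So the constructions concatenate to a
construction of each $N^\beta$ over $U^\beta$, and of their union over $U$.
\end{proof}

\section{Decompositions and the dichotomy}

Let $P$ be a model of cardinality at most $2^{\aleph_0}$. An \emph{atom} over
$P$ is a model $D\succ P$, of cardinality at most $2^{\aleph_0}$, which is
dominated over $P$ by a finite tuple $d\in D$ of weight one. A set of $n$
independent atoms has weight $n$. So among any $n+1$ independent atoms, one is
independent from that set. Thus independence over $P$ defines a matroid on the
atoms.

\begin{claim}\label{atom}
If $Q$ is a proper elementary extension of $P$ which is reflected in $P$, then
$Q$ contains an atom over $P$.
\end{claim}

\begin{proof}
Choose countable $A\prec P$ and $Q_*\prec Q$ with $A\subsetneq Q_*$ and
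$Q_*\ind{A}P$. Choose a countable $A'$, with $A\prec A'\prec P$, such that the
finite tuples from $Q_*$ are free for $(A,A',\emptyset)$. Let $Q'\prec Q$ be
constructible over $A'Q_*$, so that $Q'\ind{A'}P$.
\begin{enumerate}
\item[$\circledast$] If $m\in Q'$ is finite, $E\supseteq A'$ and $m\nind{A'}E$,
then there is $b$, free for $(A,A',\emptyset)$, with $m\ind{E}b$ and
$m\nind{A'}b$.
\end{enumerate}
[Why? Let $m,m_0,m_1,\dots$ be a Morley sequence in $\stp(m/E)$. It is not
independent over $A'$. So for some $k$ the tuples $m_0,\dots,m_{k-1}$ are
independent over $A'$ and $m\nind{A'}m_{<k}$. Let $b_*\in Q_*$ be finite, with
$\tp(m/A'b_*)$ isolated. Choose $b=b_0\dots b_{k-1}$ such that the $m_ib_i$ are
independent realizations of $\tp(mb_*/A')$, and $b\ind{A'm_{<k}}Em$. Then $b$ is
free and $m\ind{E}b$. As $m_{<k}$ is atomic over $A'b$, domination gives
$m\nind{A'}b$.]

Let $p$ be of weight one and non-orthogonal to $\tp(Q_*/A)$. Apply Claim
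\ref{descent} to the $p$-large formulas, with $Z$ the set of tuples from $Q'$
whose type over $A'$ is $p$-large. Claim \ref{growth} verifies the hypothesis.
Let $d\in Z$ be the result. If a forking extension of $\tp(d/A')$ were
non-orthogonal to $p$, we could take it to be $\stp(d/E)$. Then $\circledast$
would give a free $b$ with $\tp(d/A'b)$ $p$-large and $d\nind{A'}b$, contrary to
the choice of $d$. So all forking extensions of $\tp(d/A')$ are orthogonal to
$p$, and $\tp(d/A')$ itself is not.

It follows that $d$ has weight one over $A'$. Indeed, suppose that $E\supseteq A'$,
$d\ind{A'}E$, and $d$ forks over $E$ with each of two $E$-independent tuples
$e_1,e_2$. We may assume that $E$ is an $\aleph_1$-saturated model. Replacing $p$
by a conjugate over $A$, we may assume that $p$ is based on $E$. Choose
$e\models p|E$ with $e\nind{E}d$. Since $p\perp\stp(d/Ee_i)$, the tuple $e$ forks
over $E$ with both $e_1$ and $e_2$, which is impossible.

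Next let $c\in Q'$ be finite, and let $\varphi$ be a consistent formula over
$A'c$. By Claim \ref{descent} it has a solution $d'\in Q'$ such that
$d'\ind{A'c}b$ for every $b$ free for $(A,A',c)$. Then $c$ dominates $cd'$ over
$A'$. For suppose that $c\ind{A'}E$ and $cd'\nind{A'}E$, and take $b$ from
$\circledast$ with $m=cd'$. Then $b\ind{A'}c$, so $b$ is free for $(A,A',c)$ and
$d'\nind{A'c}b$, a contradiction.

Starting from $d$, in $\omega$ steps we get a model $D_*$, with
$A'd\subseteq D_*\prec Q'$, which is dominated by $d$ over $A'$. A model
$D\prec Q$ constructible over $PD_*$ is an atom over $P$.
\end{proof}

Below, $\nu\lhd\eta$ means that $\nu$ is a proper initial segment of $\eta$.

\begin{definition}\label{dec}
A \emph{decomposition} of $M$ consists of a non-empty tree $I$ of sequences of
countable length, closed under initial segments and unions of countable chains,
and models $D_\eta\prec M_\eta\prec M$ $(\eta\in I)$ of cardinality at most
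$2^{\aleph_0}$. Call a type \emph{$\eta$-new} if it is orthogonal to $M_\nu$ for
every $\nu\lhd\eta$. We require:
\begin{enumerate}
\item[(a)] if $\eta$ has limit length, then $D_\eta=\bigcup_{\nu\lhd\eta}M_\nu$;
\item[(b)] the $D_\nu$, for $\nu$ an immediate successor of $\eta$, form a
maximal $M_\eta$-independent family of atoms over $M_\eta$ in $M$ whose types
over $M_\eta$ are $\eta$-new;
\item[(c)] $\tp(M_\eta/D_\eta)$ is $\eta$-new;
\item[(d)] if $M_\eta\prec Q\prec M$ and $\tp(Q/M_\eta)$ is $\eta$-new, then $Q$
is reflected in $M_\eta$.
\end{enumerate}
\end{definition}

Fix a decomposition of $M$. For $J\subseteq I$ put
$U_J=\bigcup_{\eta\in J}M_\eta$, and let $U=U_I$. Let
$M_\eta^-=\bigcup_{\nu\lhd\eta}M_\nu$. The \emph{cone} at $\eta$ is
$\bigcup_{\nu\unrhd\eta}M_\nu$. A \emph{subtree} is a non-empty subset of $I$
closed under initial segments.

\begin{claim}\label{indep}
1) The tree is independent: $U_{J_1}\ind{U_{J_1\cap J_2}}U_{J_2}$ for all
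subtrees $J_1,J_2$. The type of the cone at $\eta$ over $M_\eta$ is $\eta$-new.

\noindent 2) For every subtree $J$ there is a constructible model over $U_J$.
\end{claim}

\begin{proof}
1) Orthogonality to a set is preserved under concatenation of types. By (a)--(c),
$\tp(M_\nu/M_\nu^-)$ is $\eta$-new whenever $\eta\lhd\nu$. Hence
\begin{enumerate}
\item[$(*)$] in an independent subtree, the type of the cone at $\eta$ is
$\eta$-new, both over $M_\eta$ and over $D_\eta$.
\end{enumerate}
Well order $I$ compatibly with $\lhd$. Suppose that the subtree $J$ of the nodes
before $\eta$ is independent. It suffices to show that $M_\eta\ind{M_\eta^-}U_J$.
For $\nu\lhd\eta$ let $B_\nu$ be the union of the cones, taken in $J$, at the
immediate successors of $\nu$ which are not $\unlhd\eta$. Over $M_\nu$, the set
$B_\nu$ is independent from $M_\eta^-$ together with all the other $B_{\nu'}$.
If $\eta$ has limit length, we are done by (c).

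Let $\eta$ be an immediate successor of $\nu$. By (b), $D_\eta$ is independent
over $M_\nu$ from the other atoms chosen at $\nu$. By $(*)$, the type of $B_\nu$
over $M_\nu$ and those of these atoms that come from $J$ is orthogonal to
$M_\nu$. So $D_\eta\ind{M_\nu}B_\nu$, and (c) gives $M_\eta\ind{M_\nu}B_\nu$.
The remaining $B_{\nu'}$ can be added because $\tp(M_\eta/M_\nu)$ is $\nu$-new.

2) Enumerate $J$ compatibly with $\lhd$ as $\langle\eta_\alpha\rangle$. Let
$N_1=M_{\eta_0}$, and take unions at limits. By domination
$N_\alpha M_{\eta_\alpha}$ is a pair over $M^-_{\eta_\alpha}$, so Conclusion
\ref{pmop} gives a constructible $N_{\alpha+1}$ over it. By part 1) and Fact
\ref{liso}(3), $U_{J'}\tv U_J$ for every subtree $J'\subseteq J$. So by Fact
\ref{liso}(2) the constructions concatenate to a construction over $U_J$.
\end{proof}

\begin{claim}\label{supp}
For every finite $c$ there is a finite $F\subseteq I$ with $c\ind{U_F}U$.
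\end{claim}

\begin{proof}
Let $U^\eta$ be the union of the $M_\nu$ such that $\nu$ does not extend $\eta$.
Let $J$ consist of the root and all $\eta$ with $c\nind{U^\eta}U$. It is a
subtree.

Suppose $J$ contains an antichain $\{\eta_k:k<\omega\}$. Let $A$ be the union of
the $M_\nu$ such that $\nu$ extends no $\eta_k$, and let $C_k$ consist of $A$ and
the cones at $\eta_0,\dots,\eta_{k-1}$. As $C_k\subseteq U^{\eta_k}$, the tuple
$c$ forks over $C_k$ with a finite tuple from the later cones. That tuple is
independent from $C_k$ over $A$. Passing to a subsequence, we see that $T$ is
broad. So $J$ has no infinite antichain, and being a tree it is a finite union of
chains.

The cones at the minimal nodes $\eta\notin J$ are independent over $U_J$, and
the canonical base of $\stp(c/U)$ lies in $\acl^{\rm eq}(U^\eta)$ for each such
$\eta$. Hence it lies in $\acl^{\rm eq}(U_J)$. So $\tp(c/U)$ does not fork over
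the models at countably many nodes of $J$. These nodes lie below finitely many
nodes of $I$.
\end{proof}

\begin{claim}\label{min}
If $N\prec M$ is constructible over $U$, then $N=M$. Hence $M$ is constructible
and minimal over $U$.
\end{claim}

\begin{proof}
\step{Step A} \emph{If $n\in N$ is finite and $p\not\perp Un$ has weight one,
then $p\not\perp M_\eta$ for some $\eta$.}
Let $p\not\perp\stp(e/Un)$. By Claim \ref{supp} there is a finite $F$ with
$en\ind{U_F}U$, and we may assume that $\tp(n/U_F)$ is isolated. Then
$p\not\perp U_Fn$. Amalgamate the $M_\eta$, for $\eta\in F$, one at a time,
taking an $\ell$-atomic model at each step. By independence and domination, each
step is over a pair. The last model realizes $\tp(n/U_F)$, so we may assume that
it contains $n$. Now apply Claim \ref{ndop} repeatedly.

\step{Step B} \emph{$N$ is reflected in every $M_\eta$.}
For $\nu\unlhd\eta$ let $B_\nu$ consist of $M_\nu$ and the cones at the immediate
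successors of $\nu$ which are not $\unlhd\eta$. By Claim \ref{indep},
$\tp(B_\nu/M_\nu)$ is $\nu$-new, and there is $Q\prec M$ constructible over
$B_\nu$. By domination $\tp(Q/M_\nu)$ is $\nu$-new. So $B_\nu$ is reflected in
$M_\nu$, by (d).

Over $M_\nu$, the set $B_\nu$ is independent from $M_\eta$ together with the
other $B_{\nu'}$. So by Remark \ref{refl} we can move the parts of a finite tuple
from $U=\bigcup_\nu B_\nu$ into $M_\eta$ one at a time, keeping its type over a
given countable $A\subseteq M_\eta$. Finally let $n\in N$, with $\tp(n/U)$
isolated by $\psi(x,u)$. Choose $u'\in M_\eta$ with $u'\equiv_Au$. Any solution
of $\psi(x,u')$ in $M_\eta$ realizes $\tp(n/A)$.

\step{Step C} Suppose $m\in M\setminus N$. By Step A and Claim \ref{finbase},
$m\ind{Un}N$ for some finite $n\in N$. Applying Step A to a weight one factor of
$\tp(m/N)$, we find $\eta$ with $\tp(M/N)\not\perp M_\eta$. Take a minimal such
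$\eta$, so that $\tp(M/N)$ is $\eta$-new.

By Step B, Claim \ref{three} applies with $P=M_\eta$, and gives a model $D$. Let
$Q\prec M$ be constructible over $M_\eta D$. Then $Q\ne M_\eta$ and
$Q\ind{M_\eta}N$, so $\tp(Q/M_\eta)$ is $\eta$-new. By (d) and Claim \ref{atom},
$Q$ contains an atom over $M_\eta$. Its type is $\eta$-new, and it is independent
from $U$ over $M_\eta$. This contradicts the maximality in (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}(1)]
Fix a winning strategy for ISO in $\EF^+_{\omega_1\cdot\omega_1,\theta,\mu}$ on
$M,M'$. Every position reached by following it is an elementary map, as long as
infinitely many moves remain. We build decompositions of $M$ and $M'$ on the same
tree, by induction on the length of $\eta$. With each $\eta$ we choose a partial
play following the strategy, of length at most $\omega_1\cdot(\ell g(\eta)+1)$.
It extends the plays of all $\nu\lhd\eta$, and its position $f_\eta$ maps
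$D_\eta$ onto $D'_\eta$ and $M_\eta$ onto $M'_\eta$.

\step{Choosing $D_\eta$}
At the root, AIS plays any countable $D_\eta\prec M$. At a limit node we take the
unions of the models and of the plays.

To find the successors of $\nu$, AIS continues the play of $\nu$ with a basis
move. A finite set of tuples from $M$ is declared independent when its members
enumerate, in length $2^{\aleph_0}$, independent atoms over $M_\nu$ with $\nu$-new
types. The relation on $M'$ is defined in the same way, and AIS picks a basis on
each side as the set to be spanned. These are dependence relations, defined by
corresponding conditions on types over $M_\nu$ and $M'_\nu$. No elementary
extension of $f_\nu$ separates them, so ISO presents two matched bases. Each index
$\zeta$ gives a node $\eta=\nu^\frown\langle\zeta\rangle$ with atoms
$D_\eta,D'_\eta$. Its play continues with AIS picking $\zeta$. Thus (a) and (b) of
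Definition \ref{dec} hold on both sides.

\step{Choosing $M_\eta$}
Call a model $X$ \emph{admissible} if $D_\eta\prec X\prec M$,
$|X|\le2^{\aleph_0}$ and $\tp(X/D_\eta)$ is $\eta$-new. Define the same notion in
$M'$. It is preserved by positions, and by unions of chains of length at most
$2^{\aleph_0}$. Using $\omega_1$ set moves, AIS builds corresponding continuous
chains of admissible models $X_\xi,X'_\xi$, starting from $D_\eta,D'_\eta$ and
acting on the two sides alternately.

When acting on $X_\xi$, AIS goes through the at most $2^{\aleph_0}$ types of
finite tuples over countable subsets of $X_\xi$. For each of them, AIS passes to
an admissible extension realizing it, if there is one. The resulting model is
played as $X_{\xi+1}$, and $X'_{\xi+1}$ is its image. Let $M_\eta,M'_\eta$ be the
unions of the chains. Clause (c) is clear.

For (d), let $Q$ be given, let $b\in Q$ be finite, and let $A\subseteq M_\eta$ be
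countable. The type $\tp(b/A)$ was considered at some stage. Since
$\tp(Q/D_\eta)$ is $\eta$-new, a submodel of $Q$ was then an admissible extension
realizing it. So it is realized in $M_\eta$. The same argument applies to $M'$.

\step{The isomorphism}
The maps $f_\eta\rest M_\eta$ cohere. By Claim \ref{indep} and the stationarity of
types over models, their union is an elementary map from $U$ onto the
corresponding set $U'$. By Claim \ref{min}, $M$ is prime over $U$ and $M'$ is
minimal over $U'$. So this map extends to an isomorphism from $M$ onto $M'$.

Taking $M'=M$ and the identity strategy shows that every model has a
decomposition. Together with Claims \ref{indep} and \ref{min}, this gives the
first assertion of the theorem.
\end{proof}

\begin{discussion}
1) Theorem \ref{thmB} settles version (A)$_1$ of \cite[Question 1.2]{Sh897} for
countable $T$. We do not obtain a structure theorem for uncountable $T$, nor a
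converse of Theorem \ref{thmA} for pseudo-elementary classes.

\noindent 2) In Claim \ref{order}, unlike Theorem \ref{thmA}, the lengths of the
games are bounded below $\lambda$. So we do not prove
\cite[Conjecture 1.4]{Sh897}, which asks for all lengths below $\lambda$. Our
results do give the equivalence of its clauses (a) and (b), for countable $T$,
when there are arbitrarily large inaccessible cardinals.

\noindent 3) We do not know whether OTOP$_\omega$ can be replaced in Theorem
\ref{thmB} by OTOP for finite tuples.
\end{discussion}

\end{document}
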